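\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}

\title{Elementary Bounds for the Random-Offerer Mechanism\\in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the random-offerer mechanism, a fair coin decides whether the seller or the
buyer names a take-it-or-leave-it price.  Jo proved that the worst-case
fraction $\rho_{\rm RO}$ of first-best gains from trade obtained in this way
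satisfies $1/\pi\le\rho_{\rm RO}<0.460242308085529$.  We give short,
self-contained proofs of the stronger bounds
\[
  \frac1{4\log2}\le\rho_{\rm RO}\le\frac1{1+2\log2}<0.4191.
\]
The lower bound comes from integrating one algebraic identity, in which the
agents' quantiles are halved.  Replacing one half by a factor tending to one
recovers the $1/e$ guarantee of Bei, Wu, and Zhou.  The upper bound comes from
equally spaced copies of one small instance and can be checked by hand.  It
also improves the bound $0.436944$ of Shang and Chen.
\end{abstract}

\section{Introduction}

A seller with value $S$ and a buyer with value $B$ may trade one item.  The two
values are private and independent, and their distributions are public.
Trading exactly when $B>S$ would give the first-best gains from trade
\[
   \FB:=\E[(B-S)_+].
\]
By the theorem of Myerson and Satterthwaite~\cite{MS83}, this is in general out
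of reach for incentive-compatible, individually rational, budget-balanced
mechanisms.

The random-offerer mechanism~\cite{BCWZ17} lets a uniformly chosen agent
propose the price that maximizes that agent's expected profit.  The other agent
accepts or refuses.  With $\SO$ and $\BO$ denoting the expected gains from
trade when the seller and the buyer propose, the quantities of interest are
\[
   \RO:=\frac{\SO+\BO}2,
   \qquad
   \rho_{\rm RO}:=\inf\frac{\RO}{\FB},
\]
where the infimum runs over compactly supported priors with $\FB>0$.

That $\rho_{\rm RO}$ is positive was shown by Deng, Mao, Sivan, and
Wang~\cite{DMSW22}.  Fei~\cite{Fei22} reached approximately $1/3.146$, and
Hartline and Wang~\cite{HW25} found a geometric proof of that guarantee.
Instances with ratio below one half appear in~\cite{CGMZ21,BDK21,CGLM26}.
Jo~\cite{Jo26} then proved
\begin{equation}\label{eq:jo}
   \frac1\pi\le\rho_{\rm RO}<0.460242308085529.
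\end{equation}
Jo's lower bound extends the Lagrangian and lattice analysis of Liu, Qin, Ren,
and Wang~\cite{LQRW26} and passes to general priors by ironing and
approximation.  The upper bound uses a five-parameter family and interval
arithmetic.  Both ends have since moved.  Bei, Wu, and Zhou~\cite{BWZ26} proved
$\rho_{\rm RO}\ge1/e$ as a case of a theorem on matching markets, and Shang and
Chen~\cite{SC26} proved $\rho_{\rm RO}<0.436944$ by a recursive construction.

We prove both halves of \eqref{eq:jo} from the definitions.  The lower bound
allows atoms and needs no regularity.

\begin{theorem}\label{thm:lower}
If $S$ and $B$ are independent and take values in a compact interval, then
\[
   \RO\ge\frac{\FB}{4\log2}\ge\frac{\FB}{\pi}.
\]
\end{theorem}

The upper bound contains Jo's, which is the case $\gamma=2.17276852308451$.

\begin{theorem}\label{thm:upper}
For every $\gamma<1+2\log2=2.386\ldots$, some pair of independent priors on
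$[0,1]$ has $\FB/\RO>\gamma$.  The seller's prior is continuous.  The buyer's
can be taken either continuous or with a continuous part and one atom.  In
particular,
\[
   \rho_{\rm RO}\le\frac1{1+2\log2}<0.4191.
\]
\end{theorem}

Here is the idea of the lower bound.  Let $w(x,y)$ be the surplus between the
seller at quantile $x$ and the buyer at upper quantile $y$.  It is a function
of $y$ minus a function of $x$, so
\[
   w(x,y)=w(x,\tfrac y2)+w(\tfrac x2,y)-w(\tfrac x2,\tfrac y2).
\]
Give half of the negative term to each positive term and integrate over the
efficient trades.  After cancellation, only integrals over intervals of the
form $(\ell/2,\ell)$ remain.  Each is at most $\log2$ times a proposer's
profit.

Rescaling one agent's quantile, and comparing the surplus with a hyperbola to
obtain a logarithm, are ideas from the line of work~\cite{DMSW22,Fei22,HW25}.
Contracting the efficient region in both coordinates is due to Bei, Li, Wu, and
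Zhou~\cite{BLWZ26} and to Bei, Wu, and Zhou~\cite{BWZ26}.  The latter proof is
the closest to ours, and is the simplest earlier route to $1/\pi$ that we know.
It contracts by $(e^{-h},e^{-(1-h)})$ for a uniformly random $h$, builds two
pricing rules from the boundary of the contracted region, mixes them with
weights $1-h$ and $h$, and evaluates the average profit by an integral
identity.  Our contribution is that the four-term identity above replaces the
random contraction, the mixture of pricing rules, and the integral identity.
Its constant $4\log2=2.772\ldots$ is slightly worse than $e$.
Appendix~\ref{app:e}, which neither theorem needs, recovers $e$ with a
telescoping sum.

For the upper bound, we place many copies of one instance far apart on the
line.  The copies have geometrically increasing probabilities for the seller
and geometrically decreasing probabilities for the buyer.  The spacing is just
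large enough that a proposer prefers a rare, lucrative trade with another copy
to any trade within its own.  Per copy, and in the limit, the trades that
remain are worth at most $1$ and the trades that are lost are worth $2\log2$.
The ingredients have precedents.  Babaioff, Dobzinski, and Kupfer~\cite{BDK21}
use an equal-revenue buyer facing its mirror image.  Our geometric weights are
a discrete form of the mirrored exponential priors in~\cite{BM16,BWZ26}.  Shang
and Chen~\cite{SC26} also accumulate losses over many scales, by nesting seller
distributions and solving a recurrence.  Our analysis needs one comparison of
prices and one series.

\section{Model and preliminaries}\label{sec:model}

Ratios of gains from trade do not change under an increasing affine map of the
values, so we may assume that $S$ and $B$ lie in $[0,1]$.  Logarithms are
natural.

\begin{definition}[Offers and profits]
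A proposing seller of value $s$ and a proposing buyer of value $b$ choose
prices attaining, respectively,
\[
   u_S(s):=\max_{p\in[0,1]}(p-s)\Prb[B\ge p],
   \qquad
   u_B(b):=\max_{p\in[0,1]}(b-p)\Prb[S\le p].
\]
A seller's price $p$ is accepted when $B\ge p$, and a buyer's when $S\le p$.
The expected proposer profits are $\Pi_S:=\E[u_S(S)]$ and $\Pi_B:=\E[u_B(B)]$.
\end{definition}

Proposing one's own value shows that $u_S,u_B\ge0$.  All our results hold for
every measurable choice among optimal prices.  The gains from a trade are the
proposer's profit plus the responder's utility, and the latter is nonnegative.
Hence
\begin{equation}\label{eq:profit}
   \Pi_S+\Pi_B\le\SO+\BO=2\RO.
\end{equation}

\begin{definition}[Quantiles and surplus]
For $x,y\in(0,1)$, let
\[
   c(x):=\min\{t:\Prb[S\le t]\ge x\},
   \qquad
   v(y):=\max\{t:\Prb[B\ge t]\ge y\},
\]
and put $w(x,y):=v(y)-c(x)$ and $R:=\{(x,y)\in(0,1)^2:w(x,y)>0\}$.
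\end{definition}

The function $w$ is bounded and nonincreasing in each variable.  If $(x,y)$ is
uniform on the unit square, then $(c(x),v(y))$ is distributed as $(S,B)$.  In
particular, $\FB=\iint_Rw$.

A buyer's offer of $c(x)$ is accepted with probability at least $x$, and a
seller's price of $v(y)$ with probability at least $y$.  Therefore
\begin{equation}\label{eq:hyperbola}
   w(x,y)\le\frac{u_B(v(y))}{x},
   \qquad
   w(x,y)\le\frac{u_S(c(x))}{y}
\end{equation}
on $R$.  Off $R$, these inequalities hold because $w\le0$.

\section{From halved quantiles to \texorpdfstring{$1/\pi$}{1/pi}}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $w(x,y)=v(y)-c(x)$,
\begin{equation}\label{eq:split}
   w(x,y)=
   \Bigl[w(x,\tfrac y2)-\tfrac12w(\tfrac x2,\tfrac y2)\Bigr]
  +\Bigl[w(\tfrac x2,y)-\tfrac12w(\tfrac x2,\tfrac y2)\Bigr].
\end{equation}
Fix $y$.  If the section $\{x:(x,y)\in R\}$ is nonempty, it is an interval with
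endpoints $0$ and $\ell>0$.  Substituting for $x/2$ in the subtracted term, and
then using \eqref{eq:hyperbola}, gives
\[
   \int_0^\ell\Bigl[w(x,\tfrac y2)-\tfrac12w(\tfrac x2,\tfrac y2)\Bigr]dx
   =\int_{\ell/2}^{\ell}w(x,\tfrac y2)\,dx
   \le u_B\bigl(v(\tfrac y2)\bigr)\int_{\ell/2}^{\ell}\frac{dx}x
   =u_B\bigl(v(\tfrac y2)\bigr)\log2.
\]
As $u_B\ge0$, the integral over $R$ of the first bracket in \eqref{eq:split} is
thus at most
\[
   (\log2)\int_0^1u_B\bigl(v(\tfrac y2)\bigr)\,dy
   =(2\log2)\int_0^{1/2}u_B(v(y))\,dy
   \le(2\log2)\,\Pi_B.
\]
With the roles of $x$ and $y$ exchanged, the same computation bounds the
integral of the second bracket by $(2\log2)\,\Pi_S$.  Adding the two bounds and
applying \eqref{eq:profit},
\[
   \FB\le(2\log2)(\Pi_S+\Pi_B)\le(4\log2)\,\RO.
\]
Finally, $4\log2<3<\pi$.
\end{proof}

\section{A layered hard family}\label{sec:upper}

Fix an integer $n\ge2$ and the spacing $D:=n+3$.  We work on $[0,L]$, where
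$L:=D(n+1)+2$.  Dividing all values and prices by $L$ returns to $[0,1]$.

\subsection{The two priors}

Let $U$ be uniform on $(0,1)$ and put
\[
   V:=\min\{1/U,\ 2-U/n\}.
\]
This is an equal-revenue value truncated at $2$.  The term $U/n$ serves only to
make $V$ strictly decreasing in $U$, and hence atomless.  We have
\begin{equation}\label{eq:V}
   1\le V\le2,
   \qquad
   \Prb[V\ge t]\le1/t\quad(t>0).
\end{equation}
Moreover, $V$ falls short of $\min\{1/U,2\}$ by at most $U/n$, and
$\E[\min\{1/U,2\}]=1+\log2$.  So $m:=2\E[V]-2$ satisfies
\begin{equation}\label{eq:m}
   2\log2-1/n\le m\le2\log2.
\end{equation}

\begin{definition}[Layered instance]\label{def:layered}
The seller's level $I$ and the buyer's level $J$ take values in
$\{1,\ldots,n\}$, with $\Prb[I=i]$ proportional to $n^{i}$ and $\Prb[J=j]$
proportional to $n^{-j}$.  Let $V'$ be a copy of $V$, with $I,J,V,V'$
independent, and set
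\[
   S:=DI+2-V',
   \qquad
   B:=DJ+V.
\]
\end{definition}

Both priors are continuous.  Sellers of level $k$ lie in $[Dk,Dk+1]$, and
buyers of level $k$ lie in $[Dk+1,Dk+2]$.  Thus $B\ge S$ exactly when $J\ge I$.
The reflection $t\mapsto L-t$ exchanges the two priors.

\subsection{Optimal offers}

\begin{lemma}[Sellers skip their own level]\label{lem:skip}
Every optimal price of a seller of level $k<n$ exceeds $Dk+2$, and so is
refused by all buyers of level $k$.
\end{lemma}

\begin{proof}
Let $q:=\Prb[J>k]>0$, and note that $\Prb[J=k]=n\Prb[J=k+1]\le nq$.  A price of
at most $Dk$ earns no positive profit.  By \eqref{eq:V}, a price $Dk+t$ with
$0<t\le2$ earns at most
\[
   t\left(\frac{\Prb[J=k]}t+q\right)\le(n+2)q.
\]
The price $D(k+1)+1$ is accepted whenever $J>k$, so it earns at least
$Dq=(n+3)q$.
\end{proof}

\subsection{The ratio}

\begin{lemma}[Ratio bound]\label{lem:ratio}
The layered instance satisfies
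\[
   \frac{\RO}{\FB}\le\frac{\xi+m/n}{\xi+m}
   \qquad\text{for every }\xi\ge\frac{n(n+5)}{(n-1)^2}.
\]
\end{lemma}

\begin{proof}
There is a constant $\kappa>0$ with $\Prb[I=i,J=j]=\kappa n^{i-j}$.  Given
these levels, $B-S$ has mean $D(j-i)+m$.  Each of the $n$ pairs with $i=j$
therefore contributes $\kappa m$ to first best.  As $m\le2$, the pairs with
$j>i$ together contribute
\[
   C:=\kappa\sum_{d=1}^{n-1}(n-d)\,n^{-d}(Dd+m)
   \le\kappa n(n+5)\sum_{d\ge1}d\,n^{-d}
   =\kappa n\,\frac{n(n+5)}{(n-1)^2}
   \le\kappa n\xi.
\]
Thus $\FB=C+\kappa nm$.  By Lemma~\ref{lem:skip}, a proposing seller trades
within a level only at level $n$, so $\SO\le C+\kappa m$.  By reflection,
$\BO\le C+\kappa m$ as well.  Hence
\[
   \frac{\RO}{\FB}\le\frac{C+\kappa m}{C+\kappa nm}.
\]
The right side increases with $C$, so we may replace $C$ by $\kappa n\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
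Take $\xi=n(n+5)/(n-1)^2$ and let $n\to\infty$.  Then $\xi\to1$, and
$m\to2\log2$ by \eqref{eq:m}.  The bound in Lemma~\ref{lem:ratio} tends to
$1/(1+2\log2)$, which proves the theorem with two continuous priors.

To give the buyer one atom, independently replace $B$ by $0$ with probability
one half.  All seller values are positive, so the new buyer type never trades.
The seller's profit at every positive price is halved, and the optimal prices
of all original types are unchanged.  Thus $\FB$, $\SO$, and $\BO$ are all
halved, and the ratio is preserved.
\end{proof}

For the upper bound in \eqref{eq:jo}, the single instance $n=100$ suffices.
There we can take $\xi=1.08$, and $1.37<m<2$, so $\RO/\FB\le1.10/2.45<0.45$.

\section{Conclusion}

The guarantee $1/\pi$ follows from the identity \eqref{eq:split} and the
posted-price inequalities \eqref{eq:hyperbola}.  The upper bound follows from
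making each proposer prefer a distant trade to a nearby one.  Together with the
guarantee of Bei, Wu, and Zhou, reproved below, this gives
\[
   0.3678<\frac1e\le\rho_{\rm RO}\le\frac1{1+2\log2}<0.4191.
\]
We do not determine $\rho_{\rm RO}$.  Our lower bounds discard the responder's
utility in \eqref{eq:profit}, and that step is a natural place to look for an
improvement.

\appendix

\section{Recovering the constant \texorpdfstring{$1/e$}{1/e}}\label{app:e}

The proof in Section~\ref{sec:lower} is the case $n=1$ of the following
argument.  For large $n$, its scales and weights are discrete versions of those
in~\cite{BWZ26}.

\begin{proposition}[Finer contractions]
Under the hypotheses of Theorem~\ref{thm:lower}, for every integer $n\ge1$,
\[
   \FB\le(n+1)\Bigl(1+\frac1n\Bigr)^{n}\log\Bigl(1+\frac1n\Bigr)\,\RO.
\]
Letting $n\to\infty$ gives $\RO\ge\FB/e$.
\end{proposition}

\begin{proof}
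Put $r:=n/(n+1)$ and $w_{i,j}:=w(r^ix,r^jy)$.  In place of \eqref{eq:split} we
use
\begin{equation}\label{eq:telescope}
   n\,w(x,y)=\sum_{\substack{i,j\ge1\\ i+j=n+1}}
   \Bigl(j\,[w_{i-1,j}-r\,w_{i,j}]+i\,[w_{i,j-1}-r\,w_{i,j}]\Bigr).
\end{equation}
To check this, note that $r(i+j)=n$.  The buyer values in a summand therefore
add up to $(n+1-j)\,v(r^{j-1}y)-(n-j)\,v(r^jy)$, and the sum over $j$
telescopes to $n\,v(y)$.  The seller values telescope in the same way to
$-n\,c(x)$.

On a nonempty section of $R$ with $y$ fixed and endpoints $0$ and $\ell$,
\eqref{eq:hyperbola} gives
\[
   \int_0^\ell[w_{i-1,j}-r\,w_{i,j}]\,dx
   =\int_{r\ell}^{\ell}w(r^{i-1}x,r^jy)\,dx
   \le r^{1-i}\log(1/r)\,u_B(v(r^jy)).
\]
Since $\int_0^1u_B(v(r^jy))\,dy\le r^{-j}\Pi_B$, each first bracket in
\eqref{eq:telescope} has integral at most $r^{-n}\log(1/r)\,\Pi_B$ over $R$.
Likewise, each second bracket has integral at most $r^{-n}\log(1/r)\,\Pi_S$.
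The weights $j$ sum to $n(n+1)/2$, as do the weights $i$.  Hence
\[
   n\,\FB\le\frac{n(n+1)}2\,r^{-n}\log(1/r)\,(\Pi_S+\Pi_B),
\]
and \eqref{eq:profit} completes the proof.
\end{proof}

\end{document}
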